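\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{framework}[theorem]{Framework}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dw}{d_{\mathrm{w}}}
\newcommand{\df}{d_{\mathrm{f}}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Optimal order of the walk dimension gap]{A lower bound of optimal order for the walk dimension of Brownian motion on Sierpi\'nski carpets}
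\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28A80, 31C25, 31E05 (primary), 35B27, 60J60 (secondary)}
\keywords{Generalized Sierpi\'nski carpet, canonical Dirichlet form, walk dimension, Hashin--Shtrikman bound}

\begin{document}

\begin{abstract}
Consider a generalized Sierpi\'nski carpet in $\mathbb{R}^d$ obtained by keeping a proportion $\varphi$ of $l^d$ subcubes at each step. Kajino proved that its walk dimension $\dw$ is greater than two. We prove that $l^{\dw-2}\geq1+c(1-\varphi)/d$ with an absolute constant $c>0$, and that this is optimal up to the value of $c$ for every $d$ and every $\varphi$. The natural candidate for an exact bound is the Hashin--Shtrikman inequality $l^{\dw-2}\geq1+(1-\varphi)/(d-1)$. We show that its constant is asymptotically correct both as $\varphi\to0$ and as $\varphi\to1$, and that the inequality itself fails for some planar carpets.
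\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By the work of Barlow and Bass \cite{BB89,BB92,BB99} and of Barlow, Bass, Kumagai and Teplyaev \cite{BBKT}, every generalized Sierpi\'nski carpet $K\subset\mathbb{R}^d$ carries a canonical diffusion. For $t\in(0,1]$ its heat kernel admits upper and lower bounds of the form
\begin{equation}\label{eq:HKE}
C_1t^{-\df/\dw}\exp\Bigl(-C_2\bigl(|x-y|^{\dw}/t\bigr)^{1/(\dw-1)}\Bigr),
\end{equation}
where $\df$ is the Hausdorff dimension of $K$ and $\dw\geq2$ is the \emph{walk dimension}. The gap $\dw-2$ measures how much the holes slow the diffusion down. Its positivity is responsible, for example, for the singularity of the energy measures \cite{Hin05,KM20}. No formula for $\dw$ is known.

Suppose that $K$ is generated by keeping a set $S$ of the $l^d$ subcubes of side $1/l$, and let $n_j$ be the number of those in the $j$-th layer. The shorting argument of \cite[Proposition 5.1]{BB99} gives
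\begin{equation}\label{eq:short}
l^{\dw-2}\geq\frac{\#S}{l^2}\sum_{j=0}^{l-1}\frac1{n_j}.
\end{equation}
The right-hand side equals $1$ when all the $n_j$ agree, which does happen for $d\geq3$ \cite[Remark 2.8]{Kaj23}. The first proof that $\dw>2$ for \emph{every} generalized Sierpi\'nski carpet is due to Kajino \cite{Kaj23}. It was extended to $p$-energies by Shimizu \cite{Shi} and by Kajino and Shimizu \cite{KS}, and Chen \cite{Che} has characterized $\dw>2$ by the vanishing of curve modulus. These results are qualitative. To our knowledge, no explicit positive lower bound on $\dw-2$ valid for all carpets has been given. (For diffusions in smooth potentials with widely separated scales, quantitative bounds were obtained by Ben Arous and Owhadi \cite{BO}.)

The purpose of this paper is to find the order of the smallest possible gap. With $\varphi:=\#S/l^d$, we prove that
\begin{equation}\label{eq:main-intro}
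l^{\dw-2}\geq1+c\,\frac{1-\varphi}{d}
\end{equation}
for every generalized Sierpi\'nski carpet, where $c>0$ is an \emph{absolute} constant. This can be much stronger than \eqref{eq:short} even when the latter is non-trivial: if a single subcube is removed, the excess over $1$ is of order $l^{1-2d}$ in \eqref{eq:short} and $l^{-d}/d$ in \eqref{eq:main-intro}.

The shape of \eqref{eq:main-intro} comes from the theory of composites. Hashin and Shtrikman \cite{HS} showed that an isotropic porous body with volume fraction $\varphi$ has effective conductivity at most $(d-1)\varphi/(d-\varphi)$. If successive generations of a carpet acted independently, this would give
\begin{equation}\label{eq:HS}
l^{\dw-2}\geq1+\frac{1-\varphi}{d-1}.
\end{equation}
For the standard carpet, \eqref{eq:HS} says that the resistance scale factor is at least $5/4$, while the numerical value in \cite{BBS} is about $1.2515$. We prove that the right-hand side of \eqref{eq:HS} is asymptotically an upper bound for suitable carpets at every density, so that \eqref{eq:main-intro} is optimal up to $c$. We also prove that \eqref{eq:HS} holds asymptotically as $\varphi\to0$ and as $\varphi\to1$, but that it is false in general.

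We take from \cite{Kaj23} the idea of gluing copies of the equilibrium potential between two opposite faces, and we improve the glued function by a corrector built from Fourier modes, as in the Fourier proof of the Hashin--Shtrikman bound (see \cite{Mil}). The main difficulty is that the material inside each cell is the carpet itself. We show that if $d(l^{\dw-2}-1)$ is small, then this material responds to every mode at least a fixed fraction as strongly as Euclidean space does, uniformly in $d$. The comparisons with finite networks go back to \cite{BB90}. Telescoping over boundary layers of geometrically decaying weight also appears, for a different purpose, in the recent work of Murugan \cite{Mur}.

Section \ref{sec:framework} sets up the framework and states the results. Section \ref{sec:proof} proves \eqref{eq:main-intro}. Section \ref{sec:limits} treats the limits $\varphi\to1$ and $\varphi\to0$, and Section \ref{sec:upper} contains the examples.

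\begin{notation}
We use the following conventions.
\begin{enumerate}
\item $e_1,\dots,e_d$ is the standard basis of $\mathbb{R}^d$, and $\ii:=\sqrt{-1}$.
\item $|\cdot|$ is the Euclidean norm of a vector or the Hilbert--Schmidt norm of a matrix. For a subset of $\mathbb{R}^d$ or of the torus it is the volume.
\item $\#A$ is the cardinality of $A$, and $a^+:=\max\{a,0\}$.
\item $C_d$ denotes constants that depend only on $d$.
\end{enumerate}
\end{notation}

\section{Framework, the main theorems and an application}\label{sec:framework}

\begin{framework}
Let $d\geq2$ and $l\geq3$ be integers, $Q_0:=[0,1]^d$ and $\emptyset\neq S\subsetneq\{0,\dots,l-1\}^d$. Put $F_z(x):=(z+x)/l$ and $Q_1:=\bigcup_{z\in S}F_z(Q_0)$. Let $K$ be the non-empty compact set with $K=\bigcup_{z\in S}F_z(K)$, let $\mu$ be the self-similar probability measure on $K$ with equal weights, and let $\df:=\log_l\#S$. For $w=w_1\dots w_m\in S^m$ write $F_w:=F_{w_1}\circ\dots\circ F_{w_m}$ and $Q_w:=F_w(Q_0)$. For the empty word, $F_w$ is the identity.
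\end{framework}

\begin{definition}[{\cite{BB99,BBKT}; see \cite[Definition 2.2]{Kaj23}}]
$K$ is a \emph{generalized Sierpi\'nski carpet} if the following hold.
\begin{itemize}
\item[(GSC1)] $Q_1$ is invariant under all isometries of $Q_0$.
\item[(GSC2)] $Q_1$ is connected.
\item[(GSC3)] If $B$ is a box of the grid $l^{-1}\mathbb{Z}^d$ whose sides have length $1/l$ or $2/l$, then the interior of $Q_1\cap B$ is empty or connected.
\item[(GSC4)] $Q_1$ contains $[0,1]\times\{0\}^{d-1}$.
\end{itemize}
\end{definition}

From now on, ``carpet'' means generalized Sierpi\'nski carpet.

\begin{theorem}[{\cite{BBKT}, in the form of \cite[Theorem 2.4]{Kaj23}}]\label{thm:form}
Up to a constant factor, there is exactly one non-zero regular symmetric Dirichlet form $(\E,\F)$ on $L^2(K,\mu)$ with $\one_K\in\F$ and $\E(\one_K,\one_K)=0$ such that $\C:=\F\cap C(K)$ has the following properties.
\begin{itemize}
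\item[(E1)] $\C$ and $\E|_{\C\times\C}$ are invariant under the isometries of $Q_0$.
\item[(E2)] A function $u\in C(K)$ lies in $\C$ if and only if $u\circ F_z\in\F$ for all $z\in S$.
\item[(E3)] For some $r>0$, we have $\E(u,u)=r^{-1}\sum_{z\in S}\E(u\circ F_z,u\circ F_z)$ for all $u\in\C$.
\end{itemize}
\end{theorem}

\begin{definition}
The \emph{walk dimension} is $\dw:=\log_l(\#S/r)$; it is the exponent in \eqref{eq:HKE} by \cite[Remark 2.6]{Kaj23}. We set
\[
\varphi:=\frac{\#S}{l^d},\qquad \tau:=l^{\dw-2}=\frac{\#S}{rl^2},\qquad \Theta:=\frac{(d-1)(\tau-1)}{1-\varphi}.
\]
\end{definition}

Thus \eqref{eq:HS} is the statement $\Theta\geq1$. Our main theorem is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that every generalized Sierpi\'nski carpet satisfies
\[
l^{\dw-2}\geq1+c\,\frac{1-\varphi}{d}.
\]
One can take $c=10^{-15}$.
\end{theorem}

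The next theorem shows that only the value of $c$ can be improved, and describes the best constant.

\begin{theorem}\label{thm:sharp}
Fix $d\geq2$.
\begin{enumerate}
\item For each $\varphi_0\in(0,1)$ there is a sequence of carpets in $\mathbb{R}^d$ along which $\varphi\to\varphi_0$ and $\limsup\Theta\leq1$.
\item Along every sequence of carpets in $\mathbb{R}^d$ with $\varphi\to1$ or with $\varphi\to0$, we have $\liminf\Theta\geq1$.
\item If $d=2$, there are infinitely many carpets with $\Theta<1$.
\end{enumerate}
\end{theorem}

\begin{remark}
We have not tried to optimize $c$, and Theorem \ref{thm:main} does not improve the numerical bounds for any familiar individual carpet. We do not determine the exact infimum of $\Theta$ at intermediate densities. Nor do we decide whether \eqref{eq:HS} holds for $d\geq3$ or for the standard carpet.
\end{remark}

As an application, we relate the gap to the codimension of $K$ and find the order of the smallest gap for a given $l$.

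\begin{corollary}\label{cor:gap}
Every carpet satisfies
\[
\dw-2\geq\frac{c}{4d}\min\Bigl\{d-\df,\frac1{\log l}\Bigr\}.
\]
For each $d$ and all large $l$, the minimum of $\dw-2$ over all carpets with these $d$ and $l$ lies between $c/(2d\,l^d\log l)$ and $C_d/(l^d\log l)$.
\end{corollary}

\begin{proof}
Theorem \ref{thm:main} gives $\dw-2\geq c(1-\varphi)/(2d\log l)$. Both lower bounds follow, because $1-\varphi=1-l^{\df-d}\geq\frac12\min\{(d-\df)\log l,1\}$ and $1-\varphi\geq l^{-d}$. The upper bound is Remark \ref{rmk:onehole} below.
\end{proof}

\section{The proof of the main theorem}\label{sec:proof}

Write $\E(u):=\E(u,u)$. Recall that $\C$ is an algebra and that $\E(uv)^{1/2}\leq\|u\|_\infty\E(v)^{1/2}+\|v\|_\infty\E(u)^{1/2}$ \cite[Theorem 1.4.2]{FOT}. Let $\HH$ be the Hilbert space obtained by completing $\C/\{\E=0\}$; constants are zero in $\HH$. Composition with $F_w$ and with isometries of $Q_0$ extends continuously to $\HH$, and (E1) and (E3) remain valid there. For complex $u$ we put $\E(u):=\E(\operatorname{Re}u)+\E(\operatorname{Im}u)$, and for real $h$ we extend $\E(h,\cdot)$ complex-linearly.

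Let $V_j^b:=K\cap\{x_j=b\}$ for $b\in\{0,1\}$. Let $g_j$ be the reflection $x_j\mapsto1-x_j$, and let $\sigma_j$ exchange $x_1$ and $x_j$. For $k\in[-\pi,\pi]^d$, call a function $f$ on $K$, on $Q_0$ or on a grid in $Q_0$ \emph{$k$-periodic} if
\[
f(x+e_m)=e^{\ii k_m}f(x)\quad\text{whenever }x_m=0,\qquad m=1,\dots,d.
\]
Let $\B_k$ be the closure in $\HH+\ii\HH$ of the set of $k$-periodic elements of $\C+\ii\C$. To glue functions along cells we use the following observation.
\begin{equation}\label{eq:glue}
\parbox{0.85\linewidth}{If $w,w'\in S^n$, $x,x'\in K$ and $F_w(x)=F_{w'}(x')$, then $x'$ is obtained from $x$ by applying some of the reflections $g_m$ for which $x_m\in\{0,1\}$.}
\end{equation}

\begin{lemma}\label{lem:h}
After multiplying $\E$ by a constant, there are $\psi_{j,n}\in\C$ and $h_j\in\HH$, for $1\leq j\leq d$ and $n\geq1$, with the following properties.
\begin{enumerate}
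\item $0\leq\psi_{j,n}\leq1$, $\psi_{j,n}=b$ on $V_j^b$, and $\psi_{j,n}=\psi_{1,n}\circ\sigma_j$. Moreover $\psi_{j,n}\circ g_j=1-\psi_{j,n}$, and $\psi_{j,n}\circ g_m=\psi_{j,n}$ for $m\neq j$.
\item $\psi_{j,n}\to h_j$ in $\HH$, and $h_1,\dots,h_d$ are orthonormal.
\item If $f\in\C$, $f\geq0$ on $V_j^1$ and $f\leq0$ on $V_j^0$, then $\E(h_j,f)\geq0$.
\item $\E(h_j,f)=1$ if $f\in\C$ equals $b$ on $V_j^b$ for $b=0,1$, and $\E(h_j,f)=0$ if $f\in\B_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Propositions 3.7 and 3.10]{Kaj23}, the infimum of $\E(u)$ over $u\in\C$ equal to $0$ near $V_1^0$ and to $1$ near $V_1^1$ is positive. Normalize it to be $1$. By truncation, it is also the infimum over the convex set of $u\in\C$ with $u\leq0$ on $V_1^0$ and $u\geq1$ on $V_1^1$.

Take a minimizing sequence, truncate it to $[0,1]$, and average it over the group generated by $u\mapsto1-u\circ g_1$ and $u\mapsto u\circ g_m$, $m\geq2$. This gives a minimizing sequence $\psi_{1,n}$, which is Cauchy in $\HH$ by the parallelogram law. Then (1) and (2) follow, the orthogonality being due to parity under the reflections.

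For $f$ as in (3) and $t>0$, the function $\psi_{j,n}+tf$ is admissible. Hence $\E(h_j+tf)\geq\E(h_j)$, which gives (3). In particular $\E(h_j,f)=0$ if $f$ vanishes on $V_j^0\cup V_j^1$. Applying this to $f-\psi_{j,n}$ gives the first claim in (4). If $f$ is $0$-periodic, applying it to $f-f\circ g_j$ gives $2\E(h_j,f)=0$.
\end{proof}

For $T\subset\{1,\dots,d\}$ let $\chi_{T,n}:=\prod_{m\in T}(2\psi_{m,n}-1)$. These sequences are bounded in $\HH$. After passing to a subsequence, each converges weakly to some $\chi_T$, and $\chi_{\{j\}}=2h_j$.

\begin{lemma}\label{lem:walsh}
The $\chi_T$ are mutually orthogonal, and $\E(\chi_T)\leq4\#T$.
\end{lemma}

\begin{proof}
Orthogonality holds because $\chi_T$ is odd under $g_m$ for $m\in T$ and even for $m\notin T$. Next, for $y,f\in\C$ with $|y|\leq1$,
\begin{equation}\label{eq:picone}
\E(yf)\leq\E(y,yf^2)+\E(f).
\end{equation}
Indeed, $\E$ is the limit of the approximating forms of \cite[Section 1.4]{FOT}, which consist of a jump part and a killing part. For these forms \eqref{eq:picone} follows from the identity
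\[
(yf-y'f')^2-(y-y')(yf^2-y'f'^2)=yy'(f-f')^2.
\]

Let $j\in T$, and take $y=2\psi_{j,n}-1$ and $f=\chi_{T\setminus\{j\},n}$. Lemma \ref{lem:h}(3) applied to $y(1-f^2)$ gives $\E(h_j,yf^2)\leq\E(h_j,y)=2$. Since $y\to2h_j$ and $yf^2$ is bounded in $\HH$, we get $\limsup_n\E(y,yf^2)\leq4$. Induction now gives $\limsup_n\E(\chi_{T,n})\leq4\#T$, and weak lower semicontinuity completes the proof.
\end{proof}

\begin{definition}
For $M\geq0$ let $\Gamma_M:=Q_0\cap l^{-M}\mathbb{Z}^d$. Choose $w\in S^M$ uniformly at random, then choose a vertex $x$ of $Q_w$ uniformly, and write $\av{\cdot}_M$ for the expectation. For $v\colon\Gamma_M\to\mathbb{C}$, let $\partial_mv$ be the difference quotient of $v$ along the edge of $Q_w$ through $x$ in direction $e_m$. For a vector field $v=(v_1,\dots,v_d)$ put $\dv v:=\sum_j\partial_jv_j$ and $|Dv|^2:=\sum_{j,m}|\partial_mv_j|^2$.
\end{definition}

\begin{lemma}\label{lem:interp}
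There are linear maps $I_M$ from functions on $\Gamma_M$ to $\HH+\ii\HH$ such that, with $h_j^M:=I_M(x_j)$, the following hold.
\begin{enumerate}
\item $\E(I_Mv)\leq\tau^M\av{\sum_m|\partial_mv|^2}_M$ and $\E(h_j^M,I_Mv)=\tau^M\av{\partial_jv}_M$.
\item For $w\in S^M$ we have $h_j^M\circ F_w=l^{-M}h_j$, and $(I_Mv)\circ F_w=0$ if $v$ vanishes at the vertices of $Q_w$.
\item If $v$ is $k$-periodic, then $I_Mv\in\B_k$.
\item $\E(h_j,h_j^M)=1$ and $\E(h_j^1-h_j)=\tau-1$. In particular $\tau\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Psi_n:=(\psi_{1,n},\dots,\psi_{d,n})\colon K\to Q_0$. This map commutes with every $g_m$ and preserves the faces of $Q_0$. By \eqref{eq:glue}, the maps $F_w\circ\Psi_n\circ F_w^{-1}$ on $F_w(K)$, $w\in S^M$, therefore define a continuous map $H_n\colon K\to Q_0$ with the same two properties.

Let $\tilde v$ be the extension of $v$ that is multilinear on each cube of the grid, and write $\tilde v(F_w(x))=\sum_Tc_T(w)\prod_{m\in T}(2x_m-1)$. Then $\tilde v\circ H_n\circ F_w=\sum_Tc_T(w)\chi_{T,n}$. By (E2) and (E3), $\tilde v\circ H_n$ lies in $\C+\ii\C$ and converges weakly to an element $I_Mv$ with
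\[
(I_Mv)\circ F_w=\sum_Tc_T(w)\chi_T .
\]
This gives (2). It also gives (3), since $\tilde v\circ H_n$ is $k$-periodic when $v$ is.

Over the vertices of $Q_w$, the mean of $\sum_m|\partial_mv|^2$ is $4l^{2M}\sum_T\#T\,|c_T(w)|^2$, and the mean of $\partial_jv$ is $2l^Mc_{\{j\}}(w)$. So (1) follows from Lemma \ref{lem:walsh} and (E3). Finally, Lemma \ref{lem:h}(4) gives $\E(h_j,h_j^M)=1$, and $\E(h_j^1)=\tau$ by (1).
\end{proof}

The next quantity measures how strongly a cell responds to the mode $k$. Its analogue for the full cube equals $1$.

\begin{definition}
For $k\in[-\pi,\pi]^d\setminus\{0\}$ let
\[
\gamma(k):=\sup\biggl\{\frac{|\sum_j\E(h_j,f_j)|^2}{\sum_j\E(f_j)}\biggm|0\neq(f_1,\dots,f_d)\in\B_k^d\biggr\}.
\]
We also set $\epsilon:=d(\tau-1)$.
\end{definition}

Theorem \ref{thm:main} will follow from two propositions. Proposition \ref{prop:HS} turns a lower bound on $\gamma(k)$ into one on $\tau$, and Proposition \ref{prop:gamma} bounds $\gamma(k)$ from below when $\epsilon$ is small.

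\begin{proposition}\label{prop:HS}
If $\gamma\in(0,1]$ and $\gamma(k)\geq\gamma$ for all $k\neq0$, then
\[
\tau\geq1+\frac{\gamma(1-\varphi)}{d-\gamma}.
\]
\end{proposition}

\begin{proof}
By continuity we may assume that $\gamma(k)>\gamma$ for all $k\neq0$. On $\{0,\dots,l-1\}^d$ write
\[
\one_S(z)=\varphi+\sum_{k\neq0}c_ke^{\ii k\cdot z},\qquad k\in(2\pi/l)\mathbb{Z}^d\cap(-\pi,\pi]^d,
\]
so that $\sum_{k\neq0}|c_k|^2=\varphi(1-\varphi)$. Choose $k$-periodic $f_{k,j}\in\C+\ii\C$ with $\sum_j\E(h_j,f_{k,j})=1$ and $\sum_j\E(f_{k,j})\leq1/\gamma$. For \emph{every} $z\in\{0,\dots,l-1\}^d$ put
\[
u_{z,j}:=\operatorname{Re}\sum_{k\neq0}c_ke^{\ii k\cdot z}f_{k,j},\qquad E_z:=\sum_j\E(u_{z,j}).
\]
Then $\sum_j\E(h_j,u_{z,j})=\one_S(z)-\varphi$. By the Cauchy--Schwarz inequality, $E_z\geq\varphi^2/d$ for $z\notin S$. By Parseval's identity, $l^{-d}\sum_zE_z\leq\varphi(1-\varphi)/\gamma$. Hence
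\[
\frac1{\#S}\sum_{z\in S}E_z\leq(1-\varphi)\Bigl(\frac1\gamma-\frac\varphi d\Bigr).
\]

By \eqref{eq:glue} and (E2), there are $0$-periodic $U_j\in\C$ with $U_j\circ F_z=u_{z,j}/l$ for all $z\in S$. For real $t$ we have $\E(h_j,h_j^1-tU_j)=1$, and so $\E(h_j^1-tU_j)\geq1$. Summing over $j$ and using (E3),
\[
d\leq\frac{\tau}{\#S}\sum_{z\in S}\sum_j\E(h_j-tu_{z,j})\leq\tau\Bigl(d-2t(1-\varphi)+t^2(1-\varphi)\Bigl(\frac1\gamma-\frac\varphi d\Bigr)\Bigr).
\]
The choice $t=(1/\gamma-\varphi/d)^{-1}$ gives $\tau\geq(d-\varphi\gamma)/(d-\gamma)$, which is the claim.
\end{proof}

We need three lemmas for the second proposition. The first is an approximate integration by parts. Its error does not grow with $M$ for fields concentrated near the faces, which is what makes our constants independent of $d$. Write $x^*:=\min\{x,1-x\}$ for $x\in[0,1]$.

\begin{lemma}\label{lem:ibp}
Let $M\geq1$ and $s>0$. Let $v$ be a vector field on $\Gamma_M$ with $v_j(x)=0$ whenever $x_j^*\geq s$, and let $N:=\#\{0\leq m<M\mid l^{-m}<s\}$. Then
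\[
\Bigl|\tau^{-M}\sum_j\E(h_j,I_Mv_j)-\av{\dv v}_M\Bigr|\leq(5+N)\,\epsilon^{1/2}\av{|Dv|^2}_M^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $f_j:=I_Mv_j$. By Lemma \ref{lem:interp}(1), the left-hand side is at most
\[
\tau^{-M}\sum_{m=0}^{M-1}\sum_j|\E(h_j^{m+1}-h_j^m,f_j)|.
\]
For $w\in S^m$ we have $(h_j^{m+1}-h_j^m)\circ F_w=l^{-m}(h_j^1-h_j)$. Suppose that, for each $j$, the proportion of $w\in S^m$ with $f_j\circ F_w\neq0$ is at most $p_m$. Then (E3), Lemma \ref{lem:interp} and the Cauchy--Schwarz inequality give
\[
\sum_j|\E(h_j^{m+1}-h_j^m,f_j)|\leq\bigl(p_m\tau^m(\tau-1)\bigr)^{1/2}\sum_j\E(f_j)^{1/2}\leq p_m^{1/2}\tau^M\epsilon^{1/2}\av{|Dv|^2}_M^{1/2}.
\]
We can always take $p_m=1$. If $l^{-m}\geq s$, then $f_j\circ F_w=0$ unless $Q_w$ touches $\{x_j=0\}$ or $\{x_j=1\}$. By symmetry, at most half of the $z\in S$ have $z_j=0$, and likewise for $z_j=l-1$. So in this case we can take $p_m=2^{1-m}$. Since $\sum_{m\geq0}2^{(1-m)/2}<5$, the lemma follows.
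\end{proof}

Our test fields are products of functions on the grid $[0,1]\cap l^{-M}\mathbb{Z}$. For such a function $a$ and an edge of this grid, $\bar a$ denotes the mean of the two endpoint values and $\partial a$ the difference quotient. Integrals of $a$ refer to its piecewise linear interpolant. Inside $\av{\cdot}_M$, a quantity with index $m$ is evaluated on the $m$-th factor of the cube $Q_w$.

\begin{lemma}\label{lem:product}
Let $a_m,B_m$, $1\leq m\leq d$, be functions on the one-dimensional grid with $|a_m|\leq1$, and let $q_m:=1-\overline{|a_m|^2}$. Suppose that on every edge
\[
|\partial B_m|^2\leq\alpha_1q_m,\qquad\overline{|B_m|^2}\leq\alpha_2q_m,\qquad|\partial a_m|^2\leq\alpha_3q_m.
\]
Then the field $v_j(x):=B_j(x_j)\prod_{m\neq j}a_m(x_m)$ satisfies
\[
\av{\dv v}_M=\Bigl\langle\sum_j\partial B_j\prod_{m\neq j}\bar a_m\Bigr\rangle_M,\qquad\av{|Dv|^2}_M\leq\alpha_1+2\alpha_2\alpha_3.
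\]
\end{lemma}

\begin{proof}
Given $w$, the coordinates of the random vertex are independent. This gives the identity. It also bounds the conditional mean of $|Dv|^2$ by
\[
\alpha_1\sum_jq_j\prod_{m\neq j}(1-q_m)+\alpha_2\alpha_3\sum_{j\neq j'}q_jq_{j'}\prod_{m\neq j,j'}(1-q_m).
\]
For independent trials with success probabilities $q_m$, the first sum is the probability of exactly one success, and the second is twice the probability of exactly two.
\end{proof}

Given $\delta\in(0,1/4]$, let $M$ be the integer with $l^{-M}\leq\delta<l^{1-M}$. Put $s_\nu:=2^\nu\delta$, and let $\nu_*$ be the least $\nu$ with $s_\nu>1/2$. On the one-dimensional grid define
\[
G_\nu(x):=\bigl((1-x^*/s_\nu)^+\bigr)^2\quad(0\leq\nu<\nu_*),\qquad G_{\nu_*}:=1,\qquad Z_\nu:=\int_0^1G_\nu .
\]
Then $Z_\nu$ is non-decreasing in $\nu$, and for $0\leq\nu\leq\nu_*$ and grid points $x$,
\begin{equation}\label{eq:G}
Z_\nu\geq\tfrac23s_\nu,\qquad Z_0\leq2\delta,\qquad|\partial G_\nu|^2\leq4s_\nu^{-2}\bar G_\nu,\qquad\int_{x^*}^{1/2}G_\nu\leq2s_\nu G_\nu(x).
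\end{equation}
Indeed, for $\nu<\nu_*$ the interpolant dominates $((1-x^*/s_\nu)^+)^2$, which gives the first bound. The trapezoidal rule gives $Z_0\leq l^{-M}+2\delta/3$. The third bound holds because $\sqrt{G_\nu}$ is $s_\nu^{-1}$-Lipschitz. The fourth holds because, on $[0,1/2]$, the interpolant is non-increasing and vanishes beyond $s_\nu+l^{-M}$. The case $\nu=\nu_*$ is trivial.

The next lemma says that when $\epsilon$ is small, the coordinates of a random cell come close to the faces almost as if they were independent and uniform.

\begin{lemma}\label{lem:poisson}
For all $\delta\in(0,1/4]$ and $\lambda_1,\dots,\lambda_d\in[0,1]$,
\[
\Bigl|\Bigl\langle\prod_m\overline{(1-\lambda_mG_0)}\Bigr\rangle_M-\prod_m(1-\lambda_mZ_0)\Bigr|\leq2600\,\epsilon^{1/2}.
\]
\end{lemma}

\begin{proof}
We spread out the profile $G_0$ while keeping its integral. Let $P_\nu:=(Z_0/Z_\nu)G_\nu$. Then $P_0=G_0$, $P_{\nu_*}=Z_0$, $\int_0^1P_\nu=Z_0$ and $0\leq P_\nu\leq\min\{1,3\cdot2^{-\nu}\}$. Fix $\nu<\nu_*$ and $t\in(0,1)$, and set
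\[
a_m:=1-\lambda_m\bigl((1-t)P_\nu+tP_{\nu+1}\bigr),\qquad B_m(x):=\lambda_m\int_0^x(P_{\nu+1}-P_\nu).
\]
Let $R:=P_\nu+P_{\nu+1}$, so that $R\leq6\cdot2^{-\nu}$. The integral of $P_{\nu+1}-P_\nu$ over each half of $[0,1]$ vanishes. Hence $B_m(0)=B_m(1)=0$, and \eqref{eq:G} gives $|B_m|\leq4s_\nu\lambda_mR$. In particular $B_m(x)=0$ when $x^*\geq s_{\nu+1}$.

We have $q_m\geq1-\bar a_m\geq t(1-t)\lambda_m\bar R$ and $|\partial B_m|\leq\lambda_m\bar R$. By \eqref{eq:G} and convexity, we also have $|\partial a_m|^2\leq4s_\nu^{-2}(1-\bar a_m)$. So Lemma \ref{lem:product} applies with
\[
\alpha_1=\frac{6\cdot2^{-\nu}}{t(1-t)},\qquad\alpha_2=16s_\nu^2\alpha_1,\qquad\alpha_3=4s_\nu^{-2}.
\]
The resulting field $v$ satisfies
\[
\av{\dv v}_M=-\frac{d}{dt}\Bigl\langle\prod_m\bar a_m\Bigr\rangle_M,\qquad\av{|Dv|^2}_M\leq\frac{28^2\cdot2^{-\nu}}{t(1-t)}.
\]
Each $v_j$ is $0$-periodic, so $\E(h_j,I_Mv_j)=0$. Apply Lemma \ref{lem:ibp} with $s=s_{\nu+1}$. Since $l^{-m}>\delta$ for $m<M$, we have $N\leq\nu+1$. Therefore
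\[
\Bigl|\frac{d}{dt}\Bigl\langle\prod_m\bar a_m\Bigr\rangle_M\Bigr|\leq\frac{28(6+\nu)2^{-\nu/2}}{\sqrt{t(1-t)}}\,\epsilon^{1/2}.
\]
Integrate over $t$ and sum over $\nu$. The lemma follows from $28\pi\sum_{\nu\geq0}(6+\nu)2^{-\nu/2}<2600$.
\end{proof}

\begin{proposition}\label{prop:gamma}
If $\epsilon\leq10^{-15}$, then $\gamma(k)\geq10^{-6}$ for all $k\neq0$.
\end{proposition}

\begin{proof}
Put $\lambda_m:=\sin^2(k_m/2)$ and $L:=\sum_m\lambda_m>0$.

Suppose first that $L\leq1/2$, and let $f:=I_0(e^{\ii k\cdot x})\in\B_k$. By Lemma \ref{lem:interp}, $\E(f)\leq4L$ and
\[
|\E(h_j,f)|^2=4\lambda_j\prod_{m\neq j}(1-\lambda_m)\geq4\lambda_j(1-L).
\]
Taking $f_j$ to be $f$ times the complex conjugate of $\E(h_j,f)$, we get $\gamma(k)\geq1-L\geq1/2$.

Now suppose that $L>1/2$, and take $\delta:=1/(8L)$. Define
\[
a_m(x):=1+\tfrac12(e^{\pm\ii k_m}-1)G_0(x),\qquad B_m(x):=\int_{1/2}^x(a_m-1),
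\]
with the sign $+$ for $x\geq1/2$ and $-$ for $x<1/2$. Since $l^M\geq3$ and $\delta<1/3$, the interpolant of $G_0$ vanishes at $1/2$. One checks that $a_m(1)=e^{\ii k_m}a_m(0)$ and $B_m(1)=e^{\ii k_m}B_m(0)$. Hence the components of the field $v$ of Lemma \ref{lem:product} are $k$-periodic, and $v_j(x)=0$ when $x_j^*\geq\delta$.

We have $|a_m|^2=1-\lambda_mG_0(2-G_0)$, so $q_m\geq\lambda_m\bar G_0$. By \eqref{eq:G} we may take $\alpha_1=1$, $\alpha_2=4\delta^2$ and $\alpha_3=4\delta^{-2}$. Thus
\begin{equation}\label{eq:33}
\av{|Dv|^2}_M\leq33.
\end{equation}

Next, $\partial B_m=\bar a_m-1$, and the mean of $\bar a_m$ over an edge and its mirror image is $1-\lambda_m\bar G_0$. The law of the random cube is invariant under each $g_m$. Therefore
\[
-\av{\dv v}_M=\mathbb{P}(X=1),
\]
where $X$ is the number of successes in $d$ trials that, given $w$, are independent with probabilities $\lambda_m\bar G_0$.

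Let $Y$ be the number of successes in independent trials with probabilities $\lambda_mZ_0$. These probabilities sum to $LZ_0\in[1/12,1/4]$, so $\mathbb{P}(Y=1)\geq1/16$. Lemma \ref{lem:poisson}, applied to the numbers $(1-\theta)\lambda_m$, gives $|\mathbb{E}\theta^X-\mathbb{E}\theta^Y|\leq2600\epsilon^{1/2}$ for all $\theta\in[0,1]$, where $0^0=1$. Consequently
\[
\theta\,\mathbb{P}(X=1)+\theta^2\geq\mathbb{E}\theta^X-\mathbb{P}(X=0)\geq\theta\,\mathbb{P}(Y=1)-5200\epsilon^{1/2}.
\]
With $\theta=1/32$ we obtain $\mathbb{P}(X=1)\geq1/32-166400\epsilon^{1/2}$.

Finally, apply Lemma \ref{lem:ibp} with $s=\delta$, for which $N=0$. By \eqref{eq:33},
\[
\tau^{-M}\Bigl|\sum_j\E(h_j,I_Mv_j)\Bigr|\geq\frac1{32}-(166400+5\sqrt{33})\epsilon^{1/2}\geq\frac1{64},
\]
while $\sum_j\E(I_Mv_j)\leq33\tau^M$. As $\tau\geq1$, we conclude that $\gamma(k)\geq1/(33\cdot64^2)>10^{-6}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
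If $\epsilon>10^{-15}$, then $\tau-1>10^{-15}/d$ and we are done. Otherwise, Propositions \ref{prop:HS} and \ref{prop:gamma} give $\tau-1\geq10^{-6}(1-\varphi)/d$.
\end{proof}

\section{The limits of high and low density}\label{sec:limits}

In this section $d$ is fixed and we prove Theorem \ref{thm:sharp}(2).

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2) for $\varphi\to1$]
We may discard the carpets with $\Theta>1$. Then $\epsilon\to0$, and $l\to\infty$ because $1-\varphi\geq l^{-d}$. Fix a positive integer $R$. For $k\neq0$ put
\[
v(x):=\sum_{\xi\in k+2\pi\{-R,\dots,R\}^d}c_\xi\,\frac{\xi}{\ii|\xi|^2}\,e^{\ii\xi\cdot x},\qquad c_\xi:=\int_{Q_0}e^{-\ii\xi\cdot x}\,dx .
\]
The components of $v$ are $k$-periodic, and their first and second derivatives are bounded in terms of $d$ and $R$ only. Moreover
\[
\int_{Q_0}\dv v=\int_{Q_0}|Dv|^2=\sum_\xi|c_\xi|^2=:\beta_R(k).
\]
Parseval's identity and the formula $|c_\xi|=\prod_m|2\sin(\xi_m/2)/\xi_m|$ show that $\beta_R(k)\to1$ as $R\to\infty$, uniformly in $k$.

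Restrict $v$ to $\Gamma_1$. Both $\av{\dv v}_1$ and $\av{|Dv|^2}_1$ equal $\beta_R(k)+O(l^{-1}+1-\varphi)$, uniformly in $k$. Lemma \ref{lem:interp} and Lemma \ref{lem:ibp}, with $M=s=1$, give $\gamma(k)\geq\beta_R(k)-o(1)$ uniformly in $k$. Letting $R\to\infty$, we find that $\liminf\,\inf_k\gamma(k)\geq1$. Proposition \ref{prop:HS} now yields $\liminf\Theta\geq1$.
\end{proof}

At low density the claim is that $\liminf\tau\geq d/(d-1)$, so that thin sets lose at least one direction of conduction. This is closely related to Bouchitt\'e's vanishing mass conjecture, recently proved by Gennaioli and Rindler \cite{GR}. We give a direct construction of the test field. It uses a penalized obstacle problem; obstacle problems were used to build extremal periodic microstructures in \cite{LJL}.

We need the following result of Li \cite{Li} (see also \cite{CL}). If $f>0$ is smooth on $\mathbb{T}^d=\mathbb{R}^d/\mathbb{Z}^d$ and $\int f=1$, then there is a smooth $W$ on $\mathbb{T}^d$ with $\mathrm{Id}+D^2W>0$ and $\det(\mathrm{Id}+D^2W)=f$.

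\begin{proof}[Proof of Theorem \ref{thm:sharp}(2) for $\varphi\to0$]
Fix $\eta\in(0,1)$ and let $R:=\lceil1/\eta\rceil$. For a positive integer $s$, let $O_s\subset\mathbb{T}^d$ be the closed $(s/l)$-neighbourhood of $Q_1$ in the maximum norm. Then $|O_s|\leq(2s+1)^d\varphi$. Choose a smooth $f>0$ with $\int f=1$ and $f\geq(2|O_{R+2}|)^{-1}$ on $O_{R+1}$. Let $W$ be as above and put $\phi:=\eta W$. Then $D^2\phi\geq-\eta\,\mathrm{Id}$. By the inequality of arithmetic and geometric means, $\Delta\phi\geq\eta d(f^{1/d}-1)\geq2$ on $O_{R+1}$ once $\varphi$ is small enough in terms of $d$ and $\eta$.

For $t>0$, the equation
\[
\Delta u=1-e^{(\phi-u)/t}
\]
has a smooth solution on $\mathbb{T}^d$, because $\min\phi$ and $\max\phi$ are a subsolution and a supersolution. Let $e$ be a unit vector. At a minimum point of $u_{ee}$,
\[
0\leq\Delta u_{ee}=-e^{(\phi-u)/t}\bigl(t^{-1}(\phi-u)_{ee}+t^{-2}(\phi-u)_e^2\bigr),
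\]
so $u_{ee}\geq\phi_{ee}\geq-\eta$ there. Hence $D^2u\geq-\eta\,\mathrm{Id}$ everywhere. Together with $\Delta u<1$, this gives $|D^2u|\leq1+2d\eta$. The equation also gives $u-\phi\geq-t\log(1+d\eta)$.

On $O_{R+1}$ we have $\Delta(u-\phi)\leq-1$. The mean value inequality on balls of radius $1/l$ then gives
\[
u-\phi\geq\frac1{2dl^2}-t\log(1+d\eta)\quad\text{on }O_R.
\]
So $\Delta u\geq1-\eta$ on $O_R$ for small $t$, and
\[
|\mathrm{Id}-D^2u|^2=d-2\Delta u+|D^2u|^2\leq d-1+C_d\eta\quad\text{on }O_R.
\]

Let $V$ be the convolution of $\nabla u$ with a standard mollifier of radius $R/l$, and put $v(x):=x-V(x)$. By convexity, $|Dv|^2\leq d-1+C_d\eta$ on $Q_1$. Also $|D^2v|\leq C_dl/R$, so $Dv$ oscillates by at most $C_d\eta$ on each cell. Hence $\av{|Dv|^2}_1\leq d-1+C_d\eta$. Since $V$ is periodic, $\E(h_j,I_1v_j)=1$. Therefore
\[
d\leq\sum_j\E(I_1v_j)\leq\tau(d-1+C_d\eta).
\]
As $\eta$ is arbitrary, $\liminf\tau\geq d/(d-1)$.
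\end{proof}

\section{Upper bounds and a counterexample}\label{sec:upper}

Upper bounds on $\tau$ come from flows, which we encode as linear functionals $\Lambda$ on $\C$ with norm $\|\Lambda\|:=\sup\{|\Lambda(u)|\mid\E(u)\leq1\}$. By (E3) and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:thomson}
\text{if }\ \sum_{z\in S}\Lambda_z(\psi_{1,n}\circ F_z)=p\ \text{ for all }n,\quad\text{then}\quad\frac{p^2}{r}\leq\sum_{z\in S}\|\Lambda_z\|^2 .
\end{equation}
We use averages over the faces with respect to the equilibrium flux. With $\psi:=\psi_{1,1}$, set
\[
A_1^1(u):=\E(h_1,u\psi),\qquad A_1^0(u):=-\E(h_1,u(1-\psi)),\qquad A_j^b(u):=A_1^b(u\circ\sigma_j).
\]
Part (3) of the next lemma is a version of the folding argument of \cite{BB90}.

\begin{lemma}\label{lem:face}
Let $u\in\C$.
\begin{enumerate}
\item $A_j^b(u)$ lies between the minimum and the maximum of $u$ on $V_j^b$, and $A_j^1(u)-A_j^0(u)=\E(h_j,u)$.
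\item If $z,z+e_j\in S$, then $A_j^1(u\circ F_z)=A_j^0(u\circ F_{z+e_j})$.
\item $\|A_j^b-A_m^{b'}\|\leq6$ for all $j,m,b,b'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Lemma \ref{lem:h}. It shows that $A_j^b(u)$ depends only on the restriction of $u$ to $V_j^b$. Since $A_j^1(u)=A_j^0(u\circ g_j)$, part (2) follows.

For (3) it suffices to show that $\|A_1^0-A_j^0\|\leq2$. Let $f:=u-u\circ\sigma_j$, so that $(A_1^0-A_j^0)(u)=A_1^0(f)$ and $\E(f)\leq4\E(u)$. For $t>0$, the function $f_t:=\operatorname{sgn}(f)(|f|-t)^+$ vanishes near $\{x_1=x_j\}$. Let $f':=f_t\one_{\{x_1<x_j\}}$. On every sufficiently small cell, $f'$ coincides with $f_t$ or with $0$. By (E2) and (E3), $f'\in\C$ and $\E(f')\leq\E(f_t)\leq4\E(u)$. Since $f'=f_t$ on $V_1^0$ and $f'=0$ on $V_1^1$, we get
\[
|A_1^0(f_t)|=|\E(h_1,f')|\leq2\E(u)^{1/2}.
\]
Now let $t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
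We discretize the coated spheres of \cite{HS}. By Vitali's covering theorem, there is a finite family of disjoint closed balls $B\subset(0,1)^d$, invariant under the isometries of $Q_0$, whose total volume $\beta$ is as close to $1$ as we wish. Let $B'$ be the open ball concentric with $B$ with $|B'|=(1-\varphi_0)|B|$. Let $S$ consist of those $z$ for which $F_z(Q_0)$ is contained in no $B'$. Then $\varphi\to1-\beta(1-\varphi_0)$ as $l\to\infty$.

For large $l$ this defines a carpet. Conditions (GSC1) and (GSC4) are clear. The set $Q_1$ contains the connected set $Q_0\setminus\bigcup B'$, and every kept cube meets this set, so (GSC2) holds. A box as in (GSC3) that contains a removed cube lies in $Q_0$ and meets only one $B'$. In each coordinate, order the at most two intervals of the box by their maximal distance from the centre of $B'$. Moving up in one coordinate takes a kept cube to a kept cube. So every kept cube in the box is joined through faces to the top cube, and (GSC3) holds.

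Define a vector field $X$ to be $e_1$ outside the balls $B$ and $0$ in the balls $B'$. In a shell $B\setminus B'$ with centre $y$ and inner radius $\rho$, let $X:=\nabla U$, where
\[
U(x):=\frac{x_1-y_1}{\varphi_0}\Bigl(1+\frac{\rho^d}{(d-1)|x-y|^d}\Bigr).
\]
The function $U$ is harmonic. Its normal derivative vanishes on $\partial B'$ and equals that of $x_1$ on $\partial B$. So $X$ is bounded and weakly divergence-free, and Green's formula gives
\[
\int_{Q_0}|X|^2=1-\beta+\beta\,\frac{d-\varphi_0}{(d-1)\varphi_0}.
\]

Let $X_{z,j}^b$ be the mean of $X\cdot e_j$ over the face $F_z(Q_0\cap\{x_j=b\})$, and put
\[
\Lambda_z:=\sum_j\bigl(X_{z,j}^1A_j^1-X_{z,j}^0A_j^0\bigr).
\]
Faces of removed cubes carry no flux. By Lemma \ref{lem:face}, \eqref{eq:thomson} therefore applies with $p=l^{d-1}$, and it gives
\begin{equation}\label{eq:upper}
\tau\leq\varphi\,l^{-d}\sum_{z\in S}\|\Lambda_z\|^2.
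\end{equation}
Since $\sum_j(X_{z,j}^1-X_{z,j}^0)=0$, we can write
\[
\Lambda_z=\E\Bigl(\sum_jX_{z,j}^0h_j,\,\cdot\Bigr)+\sum_j(X_{z,j}^1-X_{z,j}^0)(A_j^1-A_1^1).
\]
By Lemma \ref{lem:face}(3), the norms $\|\Lambda_z\|$ are bounded uniformly in $z$ and $l$. Except for the $O(l^{d-1})$ cubes that meet a sphere, $\|\Lambda_z\|\leq|X(z/l)|+O(1/l)$. Hence
\[
\limsup_{l\to\infty}\tau\leq\bigl(1-\beta(1-\varphi_0)\bigr)\int_{Q_0}|X|^2.
\]
The right-hand side tends to $(d-\varphi_0)/(d-1)$ as $\beta\to1$, and a diagonal argument completes the proof.
\end{proof}

\begin{remark}\label{rmk:onehole}
In this construction take $\varphi_0=1/2$ and a single ball at the centre of $Q_0$, with $\rho=2\sqrt d/l$. For large $l$ we again obtain a carpet. All but at most $C_d$ of the $\Lambda_z$ equal $\E(h_1,\cdot)$, and the others have norm at most $C_d$. So \eqref{eq:upper} gives $\tau\leq1+C_dl^{-d}$.
\end{remark}

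In our counterexample, the cells conduct almost entirely along their boundaries. Such cells pass current through a crossing of two strips more efficiently than a homogeneous material can.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(3)]
Let $d=2$ and $l\geq28$, and put
\[
J_0:=\{0,3,6,9,12\},\qquad J:=J_0\cup(l-1-J_0),\qquad S:=\{z\mid z_1\in J\text{ or }z_2\in J\}.
\]
This defines a carpet; (GSC3) holds because the removed indices form a product set. With $a:=10/l$ we have $\varphi=2a-a^2$ and $\tau=\varphi/r$. We claim that $\tau<2-\varphi$, that is, $\Theta<1$, for all large $l$. Suppose not, and let $l\to\infty$ along values with $\tau\geq2-\varphi$. Then
\begin{equation}\label{eq:r}
lr\leq10+o(1).
\end{equation}

\emph{Step 1: a uniform bound on oscillations.}
Let $D$ be the least constant with $(\operatorname{osc}_Ku)^2\leq D\E(u)$ for all $u\in\C$. It is finite for each $l$. Indeed, since $\dw>\df$, the bounds \eqref{eq:HKE} give a continuous embedding $\F\subset C(K)$ \cite[Theorem 4.11]{GHL}, and the lower bound at $t=1$ gives a spectral gap.

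Let $\E(u)\leq1$, so that $\sum_z\E(u\circ F_z)\leq r$. Suppose that $x$ and $y$ lie in cells of a single row or column whose index is in $J$. Telescoping the face averages of Lemma \ref{lem:face} gives $|u(x)-u(y)|\leq2\sqrt{Dr}+\sqrt{lr}$. Any two points of $K$ are joined through at most three such rows or columns. So $\sqrt D\leq6\sqrt{Dr}+3\sqrt{lr}$, and \eqref{eq:r} shows that $D=O(1)$.

\emph{Step 2: increments along the sides.}
Let $\Delta_{\mathrm b}u$, $\Delta_{\mathrm t}u$, $\Delta_{\mathrm l}u$ and $\Delta_{\mathrm r}u$ be the increments of $u$ along the bottom, top, left and right sides of $Q_0$, oriented rightwards or upwards. Let $\E(u)\leq1$. For $j\in J_0$, the value $u(0,0)$ differs from $A_1^0(u\circ F_{(0,j)})$ by at most $13\sqrt{Dr}=o(1)$, and similarly at the corner $(1,0)$. Averaging over the five rows gives
\[
\Delta_{\mathrm b}u=\frac15\sum_{z:\,z_2\in J_0}\E(h_1,u\circ F_z)+o(1),
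\]
and hence
\[
(\Delta_{\mathrm b}u)^2\leq\frac l5\sum_{z:\,z_2\in J_0}\E(h_1,u\circ F_z)^2+o(1).
\]
Add the corresponding inequalities for the four sides $e$. Bessel's inequality for $h_1,h_2$ and \eqref{eq:r} give $\sum_e(\Delta_eu)^2\leq lr/5+o(1)\leq2+o(1)$. Thus, for all real $t_e$,
\begin{equation}\label{eq:edges}
\Bigl\|\sum_et_e\Delta_e\Bigr\|^2\leq(2+o(1))\sum_et_e^2 .
\end{equation}

\emph{Step 3: the flow.}
Start with $\Lambda_z:=\E(h_1,\cdot)$ if $z_2\in J$ and $\Lambda_z:=0$ otherwise. Then \eqref{eq:thomson} applies with $p=10$, and $\sum_z\|\Lambda_z\|^2=10l$.

There are $180$ pairs $(z,z')$ with $z\in J\times J$ and $z'=z\pm e_2\in S$. The cells $z'$ are distinct and satisfy $z_2'\notin J$. For $z'=z+e_2$, add
\[
-\tfrac4{14}\Delta_{\mathrm t}\ \text{ to }\Lambda_z\qquad\text{and}\qquad\tfrac3{14}\Delta_{\mathrm b}+\tfrac1{14}(\Delta_{\mathrm l}+\Delta_{\mathrm t}-\Delta_{\mathrm r})\ \text{ to }\Lambda_{z'} .
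\]
For $z'=z-e_2$, add the mirror images of these functionals. The sum $\sum_z\Lambda_z(u\circ F_z)$ does not change, because $\Delta_{\mathrm t}(u\circ F_z)$, $\Delta_{\mathrm b}(u\circ F_{z'})$ and $(\Delta_{\mathrm l}+\Delta_{\mathrm t}-\Delta_{\mathrm r})(u\circ F_{z'})$ all equal the increment of $u$ along the common side.

For a bounded functional $\Lambda$ we have $\|\E(h_1,\cdot)+\Lambda\|^2=1+2\Lambda(h_1)+\|\Lambda\|^2$. Also $\Delta_{\mathrm t}h_1=\Delta_{\mathrm b}h_1=1$. By \eqref{eq:edges}, each pair therefore contributes at most
\[
-\frac{8}{14}+2\cdot\frac{16+9+3}{196}+o(1)=-\frac27+o(1)
\]
to the change in $\sum_z\|\Lambda_z\|^2$. Now \eqref{eq:thomson} gives $100/r\leq10l-360/7+o(1)$, and so
\[
\tau\leq(2a-a^2)\Bigl(\frac1a-\frac{18}{35}+o(1)\Bigr)=2-\frac{71}{35}a+o(a).
\]
For large $l$ this is less than $2-\varphi=2-2a+a^2$, a contradiction.
\end{proof}

\end{document}
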